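\documentclass{amsart}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{tikz}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemm}[prop]{Lemma}

\theoremstyle{definition}
\newtheorem{defi}[prop]{Definition}

\newcommand\cl[1]{\overline{#1}}
\newcommand\dn{\mathbin{\searrow}}
\newcommand\ew{\varepsilon}
\newcommand\GR[2]{\langle#1\mid#2\rangle}
\newcommand\inv{^{-1}}
\newcommand\PH{\mathrm{H}}
\newcommand\PY{\mathrm{Y}}
\newcommand\red{\rightsquigarrow}
\newcommand\up{\mathbin{\nearrow}}
\newcommand\WW[1]{\mathcal{W}(#1)}
\let\le=\leqslant
\let\ge=\geqslant

\begin{document}

\title{Collapsing triangles in Artin--Tits groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dehornoy and Godelle proved that Artin--Tits presentations of type~FC satisfy Property~$\PH$: a word representing~$1$ can be brought to the empty word with no insertion of $ss\inv$ or~$s\inv s$. We give a short proof, by showing that the same transformations collapse every triangle of the Cayley graph onto a tripod. In spherical type the centre of the tripod is a lattice median, and the passage to an amalgamated product is a single induction on a number of letters. No coset representatives are needed. We also show that this collapsing property characterizes type~FC.
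\end{abstract}

\maketitle

An Artin--Tits presentation consists of a finite set~$S$ and a family~$R$ containing, for each pair of distinct letters $s, t$ of~$S$, at most one relation
\begin{equation}
\label{E:Relation}
\tag{1}
sts\cdots = tst\cdots,
\end{equation}
whose sides are alternating words of a common length, at least two. Such a presentation has \emph{Property~$\PH$} if cancellation, the relations~\eqref{E:Relation}, and subword reversing suffice to erase every word that represents~$1$. This is conjectured to be always true \cite{Dia, DG}, and the main result of Dehornoy and Godelle~\cite{DG} is that it is true in type~FC, the family generated from spherical type by amalgamation.

We know of two proofs of that result. The one in~\cite{DG}, modelled on work of Altobelli~\cite{Alt}, goes through an auxiliary Property~$\PH^\sharp$. It constructs a transversal for every standard parabolic subgroup, first in spherical type and then in each amalgamated product, and checks that the allowed transformations reach the chosen representatives. Godelle and Rees~\cite{GR} extended this method to sufficiently large type. The second proof combines Dehornoy's theorem that multifraction reduction is convergent in type~FC~\cite{Dit}, which rests on an analysis of local confluence under the $3$-Ore condition, with a translation from multifractions to words \cite{Diu, DHR}.

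Here we give a shorter proof, in which no distinguished representative of an element or of a coset is constructed. The idea is to consider three words instead of one. We say that Property~$\PY$ holds if the sides of every triangle in the Cayley graph can be transformed so that they form a tripod. Property~$\PH$ is the case when two sides are empty. The case when one side lies in a parabolic subgroup is what is needed to cross an amalgamation, so Property~$\PY$ carries its own induction. Only two classical results are quoted in the proof: a group of spherical type is a lattice for divisibility, and a reduced product in an amalgam is nontrivial.

Several ingredients are borrowed. The plan of treating spherical type first and amalgams next is that of \cite{Alt, DG}. Lemma~\ref{L:Letters} is observed in~\cite{DG}, and Lemma~\ref{L:Rev} is Dehornoy's double reversing~\cite{Dff}; both are proved below. The median~\eqref{E:Median} is classical in lattice theory~\cite{Bir}, and comparing triangles with tripods is customary in hyperbolic geometry. The Helly property of type~FC groups, due to Huang and Osajda~\cite{HO}, is similar in spirit to Property~$\PY$, but we do not use it.

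There are three sections. Section~\ref{S:Prop} defines Properties~$\PH$ and~$\PY$ and compares them. Section~\ref{S:FC} proves that both hold in type~FC. Section~\ref{S:Further}, on which that proof does not depend, shows that Property~$\PY$ holds in no other type.

%%%%%%%%

\section{Properties $\PH$ and $\PY$}
\label{S:Prop}

Subsection~\ref{SS:Special} recalls the definitions of~\cite{DG}. Property~$\PY$ and its first consequences appear in Subsection~\ref{SS:Triangles}. Throughout, $(S,R)$ is an Artin--Tits presentation.

\subsection{Special transformations}
\label{SS:Special}

For $X \subseteq S$, let $\WW X$ be the set of words in $X \cup X\inv$, and let $R_X$ consist of the relations of~$R$ with both letters in~$X$. The empty word is~$\ew$, the formal inverse of a word~$w$ is~$w\inv$, and the image of~$w$ in the group $\GR SR$ is~$\cl w$. Two words with the same image are called \emph{equivalent}. A relation may be read in either direction.

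\begin{defi}
The \emph{special transformations} of a word are the following:\\
- \emph{type~$0$}: delete a factor $s\inv s$ or $ss\inv$, with $s$ in~$S$;\\
- \emph{type~$1$}: given a relation $v = v'$ of~$R$, change a factor $v$ into~$v'$, or a factor $v\inv$ into~$v'{}\inv$;\\
- \emph{type~$2_r$}: given a relation $vu = v'u'$ of~$R$ with $v, v' \ne \ew$, change a factor $v\inv v'$ into~$uu'{}\inv$;\\
- \emph{type~$2_\ell$}: given a relation $uv = u'v'$ of~$R$ with $v, v' \ne \ew$, change a factor $vv'{}\inv$ into~$u\inv u'$.\\
We say that $w$ \emph{reduces} to~$w'$, written $w \red w'$, if a finite, possibly empty, sequence of special transformations leads from $w$ to~$w'$. The presentation satisfies \emph{Property~$\PH$} if $\cl w = 1$ implies $w \red \ew$.
\end{defi}

Reduction is transitive, it is compatible with concatenation, and $w \red w'$ implies $\cl w = \cl{w'}$. Moreover, it brings in no new generator.

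\begin{lemm}
\label{L:Letters}
Assume that $w$ lies in $\WW X$ and $w \red w'$ holds. Then $w'$ lies in~$\WW X$, and the reduction only uses relations of~$R_X$. In particular, $\ew$ reduces only to itself.
\end{lemm}

\begin{proof}
The two sides of~\eqref{E:Relation} have different first letters and different last letters. So the factor replaced in a transformation of type $1$, $2_r$, or~$2_\ell$ already involves both generators of the relation being used.
\end{proof}

\subsection{Triangles and tripods}
\label{SS:Triangles}

Our main notion is the following.

\begin{defi}
A \emph{triangle} is a triple $(u,v,w)$ of words of~$\WW S$ satisfying $\cl{uvw} = 1$. It \emph{collapses} if there exist words $x, y, z$ of~$\WW S$ satisfying
\begin{equation}
\label{E:Collapse}
u \red xy\inv, \qquad v \red yz\inv, \qquad w \red zx\inv.
\end{equation}
The presentation satisfies \emph{Property~$\PY$} if every triangle collapses.
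\end{defi}

In the Cayley graph, $x, y, z$ are the legs of a tripod: they lead from the three corners to a common vertex, the \emph{centre}. For instance, if $st = ts$ is a relation, then $(st, s\inv, t\inv)$ collapses, with $x = t$, $y = s\inv$, and $z = \ew$. Collapsing is invariant under cyclic permutations of $(u,v,w)$.

\begin{lemm}
\label{L:Corner}
Assume that $(S,R)$ satisfies Property~$\PY$ and $X$ is included in~$S$. Let $a, b$ be words of~$\WW S$.

{\rm(i)} If $ab$ is equivalent to a word of~$\WW X$, there exist $a', b'$ in~$\WW X$ and $d$ in~$\WW S$ satisfying $a \red a'd\inv$ and $b \red db'$.

{\rm(ii)} If $a$ is equivalent to a word of~$\WW X$, it reduces to a word of~$\WW X$. In particular, $(S,R)$ satisfies Property~$\PH$.

{\rm(iii)} The natural homomorphism from $\GR X{R_X}$ to $\GR SR$ is injective.
\end{lemm}

\begin{proof}
(i) Choose $c$ in~$\WW X$ so that $(a,b,c)$ is a triangle, and write $a \red xy\inv$, $b \red yz\inv$, $c \red zx\inv$. By Lemma~\ref{L:Letters}, $x$ and~$z$ lie in~$\WW X$. Take $a' = x$, $b' = z\inv$, and $d = y$.

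(ii) Apply (i) with $b = \ew$, which forces $d = \ew$. Property~$\PH$ is the case $X = \emptyset$.

(iii) A word of~$\WW X$ representing~$1$ in $\GR SR$ reduces to~$\ew$ by~(ii). By Lemma~\ref{L:Letters}, it does so using~$R_X$ only.
\end{proof}

%%%%%%%%

\section{Presentations of type~FC}
\label{S:FC}

The presentation $(S,R)$ is of \emph{spherical type} if adding the relations $s^2 = 1$ yields a finite group. It is the \emph{union} of $(S_1,R_1)$ and $(S_2,R_2)$ if we have $S = S_1 \cup S_2$ and $R = R_1 \cup R_2$, with $R_i = R_{S_i}$ for $i = 1,2$. As in~\cite{DG}, \emph{type~FC} is the smallest family of Artin--Tits presentations that includes spherical type and is closed under union. Our goal is the following result.

\begin{prop}
\label{P:FC}
Property~$\PY$, and therefore Property~$\PH$, holds for all Artin--Tits presentations of type~FC.
\end{prop}

Spherical type is treated in Subsection~\ref{SS:Spherical}, and unions in Subsection~\ref{SS:Union}.

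\subsection{The spherical case}
\label{SS:Spherical}

The first step is

\begin{prop}
\label{P:Spherical}
Property~$\PY$ holds for all Artin--Tits presentations of spherical type.
\end{prop}

Let $G$ and $G^+$ be the group and the monoid presented by~$(S,R)$. When $R$ contains the relation~\eqref{E:Relation}, we write $\Delta_{s,t}$ for the common value of its sides; in spherical type, this happens for all $s \ne t$. The relations preserve length, so each element~$g$ of~$G^+$ has a well-defined length~$|g|$. We use the basic theorem of Brieskorn--Saito and Deligne.

\begin{prop}[\cite{BrS, Dlg}]
\label{P:Lattice}
Assume that $(S,R)$ is of spherical type. Then $G^+$ embeds in~$G$, and the left-invariant order defined by
\begin{equation}
\label{E:Order}
p \le q \quad\Leftrightarrow\quad p\inv q \in G^+
\end{equation}
makes $G$ a lattice. For $s \ne t$ in~$S$, we have $s \vee t = \Delta_{s,t}$ and $s\inv \wedge t\inv = \Delta_{s,t}\inv$.
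\end{prop}

(The lattice property is often stated for~$G^+$. It passes to~$G$ because every finite subset of~$G$ has a left translate inside~$G^+$.)

A word read from a vertex~$p$ is a path in the Cayley graph, whose vertices are the elements $p\,\cl{w}$ with $w$ a prefix of that word. For $p \le q$, we write $p \up q$ for a path from $p$ to~$q$ labelled by a positive word, and $q \dn p$ for the reverse of such a path. As $G^+$ embeds in~$G$, any two choices reduce to one another by type~$1$ transformations, so the choice never matters. In particular, $p \up q$ reduces to $p \up g \up q$ whenever $p \le g \le q$ holds, and similarly for~$\dn$.

\begin{lemm}
\label{L:Rev}
Assume that $(S,R)$ is of spherical type. Then every path from $p$ to~$q$ reduces to $p \up (p \vee q) \dn q$, and also to $p \dn (p \wedge q) \up q$.
\end{lemm}

\begin{proof}
Let $e$ be an upper bound of the vertices of the path. A \emph{valley} at~$g$ is a factor $s\inv t$ that visits $gs, g, gt$; we give it the weight~$3^{|g\inv e|}$. If there is a valley, delete it when $s = t$, and otherwise change it into $uu'{}\inv$, where $su = tu'$ is a relation of~$R$. The new vertices lie below $g\Delta_{s,t} = gs \vee gt$, so $e$ remains an upper bound. At most two valleys are created, at $gs$ and~$gt$, each with one third of the weight of the old one. So the total weight decreases, and we eventually reach a path with no valley, that is, a path $p \up f \dn q$, with $f \le e$.

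Reversing the order and using type~$2_\ell$, we see likewise that every path from $p$ to~$q$ reduces to a path $p \dn h \up q$, with $h$ above any prescribed lower bound of the initial vertices. Now $p \vee q$ is an upper bound of the vertices of $p \dn h \up q$. Applying the first argument to this path with $e = p \vee q$ gives $p, q \le f \le p \vee q$, hence $f = p \vee q$. The case of $p \wedge q$ is symmetric.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P:Spherical}]
(See Figure~\ref{F:Steps}, left.) Let $(u,v,w)$ be a triangle, with corners $p = 1$, $q = \cl u$, and $r = \cl{uv}$. Put
\begin{equation}
\label{E:Median}
m = (p \wedge q) \vee (q \wedge r) \vee (r \wedge p),
\end{equation}
and $p' = p \wedge m$, $q' = q \wedge m$, $r' = r \wedge m$. Let $x, y, z$ be the labels of paths
$$p \dn p' \up m, \qquad q \dn q' \up m, \qquad r \dn r' \up m.$$
Each of the three terms in~\eqref{E:Median} lies below $p'$ or~$q'$, so we have $p' \vee q' = m$. Moreover, $p \wedge q$ lies below both $p'$ and~$q'$. Two applications of Lemma~\ref{L:Rev} therefore give
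$$u \ \red\ \big(p \dn p' \dn (p \wedge q) \up q' \up q\big) \ \red\ \big(p \dn p' \up m \dn q' \up q\big),$$
that is, $u \red xy\inv$. As \eqref{E:Median} is symmetric in $p, q, r$, the same argument gives $v \red yz\inv$ and $w \red zx\inv$.
\end{proof}

\begin{figure}[htb]
\begin{tikzpicture}[>=stealth, font=\small]
\node (p) at (0,2.8) {$p$};
\node (pp) at (1,1.4) {$p'$};
\node (o) at (2,0) {$p \wedge q$};
\node (qq) at (3,1.4) {$q'$};
\node (q) at (4,2.8) {$q$};
\node (m) at (2,2.8) {$m$};
\draw[->] (p) -- (pp);
\draw[->] (pp) -- (o);
\draw[->] (o) -- (qq);
\draw[->] (qq) -- (q);
\draw[->, dashed] (pp) -- (m);
\draw[->, dashed] (m) -- (qq);
\begin{scope}[xshift=8cm]
\draw[->] (-2.1,0) -- node[left] {$u'$} (-1.4,1);
\draw[->] (-1.4,1) -- node[left] {$a$} (0,3);
\draw[->] (0,3) -- node[right] {$b$} (1.4,1);
\draw[->] (1.4,1) -- node[right] {$v'$} (2.1,0);
\draw[->] (2.1,0) -- node[above] {$w$} (-2.1,0);
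\draw[->, dashed] (-1.4,1) -- node[below] {$a'$} (0,1.3);
\draw[->, dashed] (0,1.3) -- node[below] {$b'$} (1.4,1);
\draw[->, dashed] (0,3) -- node[right, pos=0.65] {$d$} (0,1.3);
\end{scope}
\end{tikzpicture}
\caption{\sf Left: in spherical type, a side is pushed through the median~$m$. Right: in a union, a corner is folded onto~$d$, and what remains is a triangle with fewer coloured letters.}
\label{F:Steps}
\end{figure}

\subsection{Preservation under union}
\label{SS:Union}

The second step makes no assumption about the type of the factors.

\begin{prop}
\label{P:Union}
Assume that $(S,R)$ is the union of $(S_1,R_1)$ and $(S_2,R_2)$, and that both satisfy Property~$\PY$. Then so does $(S,R)$.
\end{prop}

Put $S_0 = S_1 \cap S_2$, and $G_i = \GR{S_i}{R_{S_i}}$ for $i = 0,1,2$. By Lemma~\ref{L:Corner}(iii), $G_0$ embeds in $G_1$ and~$G_2$, so $\GR SR$ is the amalgamated product $G_1 *_{G_0} G_2$. We recall \cite[Theorem~IV.2.6]{LS} that $G_1$ and~$G_2$ embed in this group, and that a nonempty product of elements taken alternately from $G_1 \setminus G_0$ and $G_2 \setminus G_0$ is never~$1$.

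\begin{lemm}
\label{L:Two}
Assume that $g_1, \ldots, g_n$, with $n \ge 2$ even, lie alternately in $G_1$ and~$G_2$ and satisfy $g_1 \cdots g_n = 1$. Then $g_k$ lies in~$G_0$ for at least two indices~$k$.
\end{lemm}

\begin{proof}
There is one such index by the result just recalled, and, after a cyclic permutation, we may assume that it is~$n$. The same result applied to the $n-1$ factors $g_1, \ldots, g_{n-2}, g_{n-1}g_n$ provides another one.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P:Union}]
For $i = 1,2$, give the colour~$i$ to the letters of $S_i \setminus S_0$ and to their inverses. We show that a triangle $(u,v,w)$ collapses by induction on the number of occurrences of coloured letters in~$uvw$. If at most one colour occurs, then $uvw$ lies in some~$\WW{S_i}$. As $G_i$ embeds in $\GR SR$, we have a triangle for $(S_i,R_i)$, and it collapses by hypothesis.

Otherwise, write $uvw$ around a circle, and mark the three corners where the sides meet. (If a side is empty, corners coincide and are counted with multiplicity.) Cut the circle just before each coloured letter whose colour differs from that of the preceding coloured letter. We obtain an even number of arcs, lying alternately in $\WW{S_1}$ and~$\WW{S_2}$, each containing a coloured letter. By Lemma~\ref{L:Two}, two arcs represent elements of~$G_0$. There are only three corners, so one of these two arcs has at most one corner in its interior. Say that it lies in~$\WW{S_i}$. We apply Lemma~\ref{L:Corner} to it, in the presentation $(S_i,R_i)$ and with $X = S_0$.

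If the arc has no interior corner, it is a factor of one side, and it reduces to a word of~$\WW{S_0}$ by Lemma~\ref{L:Corner}(ii). The resulting triangle has fewer coloured letters, so it collapses, and hence so does $(u,v,w)$.

If it has one interior corner, then, up to a cyclic permutation of the sides, the arc is~$ab$ with $u = u'a$ and $v = bv'$ (Figure~\ref{F:Steps}, right). Lemma~\ref{L:Corner}(i) gives $a \red a'd\inv$ and $b \red db'$ with $a', b'$ in~$\WW{S_0}$. As $a'b'$ is equivalent to~$ab$, the triple $(u'a', b'v', w)$ is a triangle, and it has fewer coloured letters. So it collapses, say with legs $x,y,z$, and we find
$$u \red u'a'd\inv \red x(dy)\inv, \qquad v \red db'v' \red (dy)z\inv, \qquad w \red zx\inv.$$
Thus $(u,v,w)$ collapses, with legs $x, dy, z$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P:FC}]
By Propositions~\ref{P:Spherical} and~\ref{P:Union}, the family of presentations with Property~$\PY$ includes spherical type and is closed under union, so it includes type~FC. Property~$\PH$ follows by Lemma~\ref{L:Corner}(ii).
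\end{proof}

%%%%%%%%

\section{The range of the method}
\label{S:Further}

One might hope to reach the general conjecture through Property~$\PY$. The next result rules this out. It is a counterpart for words of Dehornoy's characterization of type~FC by the $3$-Ore condition \cite[Theorem~B]{Dit}, and the obstruction is the same.

\begin{prop}
\label{P:Converse}
An Artin--Tits presentation satisfies Property~$\PY$ if and only if it is of type~FC.
\end{prop}

Now $(S,R)$ is arbitrary, and we call a subset~$X$ of~$S$ spherical if $(X,R_X)$ is of spherical type. The monoid~$G^+$ embeds in~$G$ by a theorem of Paris~\cite{Par}, and we keep the order~\eqref{E:Order} and the notation $\up$,~$\dn$. By~\cite{BrS}, $X$ has an upper bound in~$G^+$ if and only if it is spherical, in which case it has a least one~$\Delta_X$; moreover, $G^+s \cap G^+t = G^+\Delta_{s,t}$ holds whenever $\Delta_{s,t}$ is defined.

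\begin{lemm}
\label{L:Above}
If all vertices of a path lie above~$g$, this remains true after reduction.
\end{lemm}

\begin{proof}
Type~$0$ creates no vertex. In types $1$ and~$2_r$, the new vertices lie above the lowest vertex of the replaced factor. In type~$2_\ell$, the replaced factor visits $hs\inv, h, ht\inv$ for some~$h$ and some $s \ne t$, and the new vertices lie above~$h\Delta_{s,t}\inv$. By hypothesis, $g\inv h$ lies in $G^+s \cap G^+t$, whence $g \le h\Delta_{s,t}\inv$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P:Converse}]
One direction is Proposition~\ref{P:FC}. Assume that $(S,R)$ is not of type~FC, and choose $X \subseteq S$ minimal such that $(X,R_X)$ is not of type~FC. Any two distinct letters $s,t$ of~$X$ occur together in a relation, for otherwise $(X,R_X)$ would be the union of its restrictions to $X \setminus \{s\}$ and $X \setminus \{t\}$. So the subsets of~$X$ with at most two elements are spherical, whereas $X$ is not. Hence a minimal non-spherical subset of~$X$ can be partitioned into three nonempty sets $X_1, X_2, X_3$.

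Put $p = \Delta_{X_3 \cup X_1}$, $q = \Delta_{X_1 \cup X_2}$, and $r = \Delta_{X_2 \cup X_3}$, and consider the triangle with sides
$$p \dn \Delta_{X_1} \up q, \qquad q \dn \Delta_{X_2} \up r, \qquad r \dn \Delta_{X_3} \up p.$$
If it collapsed, the centre of the tripod would lie on the three reduced sides, hence above $\Delta_{X_1}$, $\Delta_{X_2}$, and~$\Delta_{X_3}$ by Lemma~\ref{L:Above}. It would then be an upper bound of the non-spherical set $X_1 \cup X_2 \cup X_3$, which is impossible.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Alt} J.~Altobelli, \emph{The word problem for Artin groups of FC type}, J. Pure Appl. Algebra 129 (1998), 1--22.

\bibitem{Bir} G.~Birkhoff, \emph{Lattice Theory}, third edition, Amer. Math. Soc., 1967.

\bibitem{BrS} E.~Brieskorn and K.~Saito, \emph{Artin-Gruppen und Coxeter-Gruppen}, Invent. Math. 17 (1972), 245--271.

\bibitem{Dff} P.~Dehornoy, \emph{Groups with a complemented presentation}, J. Pure Appl. Algebra 116 (1997), 115--137.

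\bibitem{Dia} P.~Dehornoy, \emph{The subword reversing method}, Internat. J. Algebra Comput. 21 (2011), 71--118; arXiv:0912.4272.

\bibitem{Dit} P.~Dehornoy, \emph{Multifraction reduction I: The 3-Ore case and Artin--Tits groups of type FC}, J. Comb. Algebra 1 (2017), 185--228; arXiv:1606.08991.

\bibitem{Diu} P.~Dehornoy, \emph{Multifraction reduction II: Conjectures for Artin--Tits groups}, J. Comb. Algebra 1 (2017); arXiv:1606.08995.

\bibitem{DG} P.~Dehornoy and E.~Godelle, \emph{A conjecture about Artin--Tits groups}, J. Pure Appl. Algebra 217 (2013), 741--756; arXiv:1110.3600.

\bibitem{DHR} P.~Dehornoy, D.\,F.~Holt, and S.~Rees, \emph{Multifraction reduction IV: Padding and Artin--Tits monoids of sufficiently large type}, arXiv:1701.06413.

\bibitem{Dlg} P.~Deligne, \emph{Les immeubles des groupes de tresses g\'en\'eralis\'es}, Invent. Math. 17 (1972), 273--302.

\bibitem{GR} E.~Godelle and S.~Rees, \emph{Rewriting systems in sufficiently large Artin--Tits groups}, arXiv:1511.02789.

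\bibitem{HO} J.~Huang and D.~Osajda, \emph{Helly meets Garside and Artin}, Invent. Math. 225 (2021); arXiv:1904.09060.

\bibitem{LS} R.\,C.~Lyndon and P.\,E.~Schupp, \emph{Combinatorial Group Theory}, Springer, 1977.

\bibitem{Par} L.~Paris, \emph{Artin monoids inject in their groups}, Comment. Math. Helv. 77 (2002), 609--637.

\end{thebibliography}

\end{document}
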